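# Births, deaths, and the reduced Khovanov TQFT in link Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juhász and Marengon proved that the link Floer cobordism maps between standard unlinks form the reduced Khovanov TQFT. We give a short proof, in their bases, starting from the definition and functoriality of the maps. Births and deaths can be read off from the definition, and saddle maps are homogeneous for a homological reason. An induction on the number of circles then determines every map. We also prove the Baldwin–Lobb conjecture that the spectral sequence built from this TQFT collapses at Khovanov homology.

## 1. Introduction

All vector spaces are over $\mathbb F=\mathbb F_2$, and homology of spaces is integral. Juhász [J16] assigned to each decorated link cobordism $X$ a map $F(X)$ on $\widehat{HFL}$. The main theorem of Juhász and Marengon [JM, Theorem 7.6] says that, on standard cobordisms between marked unlinks, $F$ is the reduced Khovanov TQFT.

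**Previous proofs.** The proof in [JM] has four stages.

1. Gluing along a product annulus is shown to be an isomorphism preserving the absolute gradings (§3).
2. Saddle maps are identified with maps in a decorated skein exact triangle. Together with computations for stabilizations, births and deaths, this gives a grading-shift formula, and hence the maps between unlinks with one and two components (§§4–5).
3. A connected sum formula for sutured cobordisms handles additional components (§6).
4. The resulting formulas are converted to the standard basis (§7).

Alternatively, one can compute with Zemke's maps and grading formula [Z1, Z2]. This requires the theorem of Juhász and Zemke [JZ] that the two constructions agree. Nahm [N, §5] proved an analogue for a different theory, unoriented link Floer homology, using an exact triangle.

**What is new.** We give a proof of the full theorem that uses no annulus decomposition, exact triangle, stabilization map, absolute grading, connected sum formula for cobordisms, or comparison theorem. No result of [JM] is used, and no holomorphic triangle count is evaluated.

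The key observation is that every standard basis vector except one is in the image of a birth, and a birth either cancels a merge or commutes with it. By induction, the merge is therefore known on all basis vectors but one. The remaining vector is killed for degree reasons. Splits are treated dually. So the only Floer-theoretic fact needed about a saddle map is that it is homogeneous of *some* degree.

Two ingredients have precedents. Degrees and unit laws are used to identify pair-of-pants maps in [KM, §8] and, for one and two circles, in [JM, §5]. The handle description of births and deaths in Lemma 3 also appears in [JM, §5]. In addition, Lemma 4 is a relative of the arguments for concordances in [JM16].

Section 6 is independent of the rest. It proves the Baldwin–Lobb conjecture [JM, Conjecture 1.1], of which I know no earlier proof. This also replaces the Reidemeister-move proof that the spectral sequence of [JM, §8] is a link invariant.

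## 2. The theorem

### Unlinks and cobordisms

Use coordinates $(x,y,z)$ on $\mathbb R^3\subset S^3$ and $t$ on $I$. Let $D_1,\dots,D_n$ be disjoint round discs in $\{z=0\}$, centred on the $x$-axis and numbered from left to right. Let $U_n$ be the unlink formed by the circles $L_j=\partial D_j$. Each circle is decorated by dividing it into its left half $R_-$ and its right half $R_+$. The circle $L_1$ is *marked*. The possible centres and radii form a convex set, so we identify all such rows of $n$ circles by sliding and rescaling.

A compact region $\{\varphi(x,t)\ge0\}\subset\mathbb R\times I$, with $0$ a regular value of $\varphi$, determines the surface
$$\{z=0,\ y^2=\varphi(x,t)\}\subset S^3\times I .$$
We choose $\varphi$ so that the ends are round circles, and decorate the surface with the dividing set $\{y=0\}$. Isotopic regions give isotopic decorated surfaces. Regions consisting of strips and one Y-shape or half-disc give the following cobordisms.

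- The **merge** $m_i\colon U_n\to U_{n-1}$ of $L_i$ and $L_{i+1}$, and its reflection in $t$, the **split** $\Delta_i\colon U_{n-1}\to U_n$. Here $1\le i<n$.
- The **birth** $\eta_j\colon U_{n-1}\to U_n$ of $L_j$, and its reflection in $t$, the **death** $\varepsilon_j\colon U_n\to U_{n-1}$. Here $2\le j\le n$.

We also use **permutation cobordisms** $p\colon U_n\to U_n$. Move the discs, keeping them disjoint, so that each $D_j$ ends up translated and rescaled onto $D_{\pi(j)}$, where $\pi$ is a permutation fixing $1$. Then $p$ is the trace of the decorated circles.

The category of marked embedded cobordisms in [JM] is generated by $m_1,m_2,\Delta_1,\Delta_2$ and the permutation cobordisms swapping adjacent unmarked circles.

The following relations hold up to isotopy of decorated surfaces:
$$m_i\eta_j=\begin{cases}\mathrm{id}& j\in\{i,i+1\},\\ \eta_{j'}m_{i'}&\text{otherwise,}\end{cases}\qquad
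\varepsilon_j\Delta_i=\begin{cases}\mathrm{id}& j\in\{i,i+1\},\\ \Delta_{i'}\varepsilon_{j'}&\text{otherwise,}\end{cases}\qquad
p\,\eta_j=\eta_{\pi(j)}\,p'. \tag{1}$$
Here $(i',j')=(i-1,j)$ if $j<i$, and $(i',j')=(i,j-1)$ if $j>i+1$. The permutation cobordism $p'$ comes from the same motion as $p$, with $D_j$ omitted.

The first two relations are isotopies of planar regions: retract a capped arm of the Y, or slide a half-disc past a Y disjoint from it. For the third, postpone the birth to the end of the motion by pushing it along the trace of $D_j$.

### The Khovanov maps

Let $V=\langle T,B\rangle$ be Khovanov's Frobenius algebra [K00]. Its unit is $T$, and
$$B^2=0,\qquad \Delta T=T\otimes B+B\otimes T,\qquad \Delta B=B\otimes B,\qquad \varepsilon(T)=0,\qquad \varepsilon(B)=1 .$$
The reduced theory [K03] assigns to $U_n$ the space
$$K_n=V^{\otimes n}/(B\otimes V^{\otimes(n-1)})=V^{\otimes(n-1)},$$
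with factors indexed by $2,\dots,n$. Multiplication, comultiplication, unit, counit and permutation of factors induce maps $K(m_i)$, $K(\Delta_i)$, $K(\eta_j)$, $K(\varepsilon_j)$ and $K(p)$. Thus $K(\eta_j)$ inserts $T$ in position $j$, and $K(\varepsilon_j)$ extracts the coefficient of $B$ in position $j$.

For a composite $X$, the map $K(X)$ depends only on the abstract marked cobordism. In particular, these maps satisfy (1).

Grade $K_n$ by **weight**, the number of factors equal to $B$. Then $K(m_i)$, $K(\eta_j)$ and $K(p)$ have degree $0$, while $K(\Delta_i)$ has degree $1$ and $K(\varepsilon_j)$ has degree $-1$.

### The standard basis

Let $M_n$ be the sutured exterior of $U_n$, so that $\widehat{HFL}(U_n)=SFH(M_n)$. An annulus with no curves is a Heegaard diagram of $M_1$. The manifold $M_n$ is a connected sum of $n$ copies of $M_1$ along round spheres $Q_2,\dots,Q_n$, where $Q_j$ encloses only $D_j$.

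A *standard diagram* of $M_n$ consists of one annulus for each summand, with the first annulus joined to the $j$th by a tube through $Q_j$. Each tube carries a meridional $\alpha$-curve and a meridional $\beta$-curve, meeting in two points $T$ and $B$.

The only regions missing the boundary are the two bigons from $T$ to $B$ on each tube. Hence the differential vanishes, and we obtain the identification used in [JM]:
$$\psi_n\colon \widehat{HFL}(U_n)\xrightarrow{\ \cong\ }K_n .$$
All generators lie in a single relative $\mathrm{Spin}^c$ structure $\mathfrak s_n$, and the relative Maslov grading is minus the weight.

**Theorem 1** (Juhász–Marengon). *Under the identifications $\psi_n$, we have $F(X)=K(X)$ for every composite $X$ of merges, splits, permutation cobordisms, and births and deaths of unmarked circles.*

In particular, on the category of [JM], the functor $\widehat{HFL}$ equals the forgetful functor to abstract marked cobordisms followed by the reduced Khovanov TQFT. This is [JM, Theorem 7.6]. Applied to a cube of resolutions, it gives the reduced Khovanov complex [JM, Corollary 7.7].

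## 3. The definition of the cobordism maps

We use only the following foundational material. All Whitney discs and triangles miss the boundary of the Heegaard surface. Call a $\mathrm{Spin}^c$ structure *torsion* if its first Chern class vanishes on $H_2$.

**Facts 2.**

**(a) Gradings** [J06]. If $\mathfrak s$ is torsion, then $SFH(M,\mathfrak s)$ has a relative $\mathbb Z$-grading, given by $\mathrm{gr}(\mathbf x,\mathbf y)=\mu(\phi)$ for any $\phi\in\pi_2(\mathbf x,\mathbf y)$. It is preserved by changes of diagram and by diffeomorphisms. The index $\mu(\phi)$ is the Euler measure of the domain plus its average multiplicities at the points of $\mathbf x$ and $\mathbf y$ [L, Corollary 4.10].

**(b) Functoriality** [J16, §4 and Theorem 11.12]. The map $F(X)$ is the map of the sutured cobordism exterior to $X$, and is an isotopy invariant. Sutured cobordism maps respect identities and composition. Disjoint unions go to tensor products, and $SFH(\emptyset)=\mathbb F$.

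**(c) One- and three-handles** [J16, §7]; see also [JZ, §2.1]. A four-dimensional 1-handle adds to the diagram a tube with two curves as above, whose feet lie in regions meeting the boundary. Its map is $\mathbf x\mapsto(\mathbf x,T)$. A 3-handle removes such a tube. Its map is $(\mathbf x,B)\mapsto\mathbf x$, $(\mathbf x,T)\mapsto0$.

**(d) General cobordisms** [J16, §§5–10]. Let $W$ be a sutured cobordism from $M$ to $M'$, and suppose every component of its vertical boundary $Z$ meets $M'$. Put $N=M\cup(-Z)$. Decompose $W$, relative to $N$, into 1-, 2- and 3-handles, with intermediate levels $N_1$ and $N_2$. The map of $W$ is
$$\sum_{\mathfrak t}F_{3,\mathfrak t}\,F_{2,\mathfrak t}\,F_{1,\mathfrak t}\,\Phi . \tag{2}$$
Here $\mathfrak t$ runs over the relative $\mathrm{Spin}^c$ structures on $W$ viewed as a cobordism from $N$ to $M'$. These form an affine space over $H^2(W,\partial M')$. Each $F_{k,\mathfrak t}$ acts between the summands given by the restrictions of $\mathfrak t$. The factors are as follows.

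- The contact gluing map $\Phi\colon SFH(M)\to SFH(N)$ is induced by $\mathbf x\mapsto(\mathbf x,\mathbf x'')$. The diagram of $N$ extends one of $M$, and $\mathbf x''$ is a fixed tuple of intersection points in the added part [HKM, §4]; see also [JZ, §1.1]. It sends the summand of $\mathfrak s$ into the summand of the extension of $\mathfrak s$ by the contact structure [J16, Proposition 9.11].
- The maps $F_{1,\mathfrak t}$ and $F_{3,\mathfrak t}$ are given by (c).
- The map $F_{2,\mathfrak t}$ counts index-zero triangles in $\pi_2(\mathbf x,\Theta,\mathbf y)$ representing $\mathfrak t$, where $\Theta$ is a fixed generator in a torsion $\mathrm{Spin}^c$ structure. Two triangle classes representing the same $\mathrm{Spin}^c$ structure differ by Whitney discs attached at the three corners [J16, §§5–6].

Note that $\mathfrak s_n$ is torsion. Indeed, $H_2(M_n)$ is generated by the boundary tori, and on each of them $c_1$ evaluates to $\chi(R_+)-\chi(R_-)=0$.

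## 4. Two lemmas

**Lemma 3.** *The identification $\psi_n$ is independent of the standard diagram. Under it, $F(\eta_j)=K(\eta_j)$ and $F(\varepsilon_j)=K(\varepsilon_j)$.*

*Proof.* Fix a standard diagram of $M_n$. Deleting its $j$th annulus and tube, and capping the resulting hole, gives a standard diagram of $M_{n-1}$. We first work in these two diagrams.

Take the ball bounded by $Q_j\times\{1\}$ that contains $D_j$. Push its interior into $S^3\times I$, below the birth disc. This is the cocore of a 1-handle in the exterior of $\eta_j$. Cutting along it leaves two pieces: the identity cobordism of $M_{n-1}$, and the exterior of an unknotted disc in $B^4$. The latter is a cobordism $\emptyset\to M_1$, so its map is a scalar $c\in\mathbb F$.

By (b) and (c), $F(\eta_j)=c\,K(\eta_j)$. Since $m_{j-1}\eta_j=\mathrm{id}$, this map is nonzero, so $c=1$.

Reflecting in $t$, the exterior of $\varepsilon_j$ is a 3-handle attached along $Q_j$, followed by the disjoint union of the identity of $M_{n-1}$ and a cobordism $M_1\to\emptyset$. Hence $F(\varepsilon_j)=c'K(\varepsilon_j)$ for a scalar $c'$. The relation $\varepsilon_j\Delta_{j-1}=\mathrm{id}$ forces $c'=1$.

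Independence of the diagram follows by induction on $n$. A basis vector with $T$ in position $j$ is the image under $F(\eta_j)$ of a basis vector for $M_{n-1}$. The remaining vector $B^{\otimes(n-1)}$ is the unique nonzero element of lowest Maslov grading. ∎

**Lemma 4.** *If $X$ is a merge, a split or a permutation cobordism, then $F(X)$ is homogeneous: it changes weight by a constant.*

*Proof.* Let $S$ be the underlying surface and $W$ its exterior, a cobordism from $M=M_a$ to $M'=M_b$. Every component of $S$ has genus zero and meets both ends. So (d) applies, with $Z=S\times S^1$.

Since $H_2(S^3\times I)=0$, the Mayer–Vietoris sequence shows that $H_2(Z)\to H_2(W)$ is onto. Since $H_1(S)$ is generated by boundary circles, $H_2(Z)=H_1(S)\otimes H_1(S^1)$ is generated by boundary tori. Therefore
$$H_2(M)\oplus H_2(M')\longrightarrow H_2(W)\quad\text{is onto.} \tag{3}$$

*At most one term of (2) is nonzero.* A contributing $\mathfrak t$ must restrict to $\mathfrak s_b$ on $M'$, and to the contact extension of $\mathfrak s_a$ on $N$. Consider the exact sequence of the triple $(W,\partial W,\partial M')$:
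$$H^2(W,\partial W)\longrightarrow H^2(W,\partial M')\longrightarrow H^2(N,\partial N)\oplus H^2(M',\partial M').$$
The first arrow is Poincaré dual to $H_2(W)\to H_2(W,N\sqcup M')$, which vanishes by (3). So $\mathfrak t$ is determined by its two restrictions.

Moreover, (3) shows that this $\mathfrak t$ is torsion, because $\mathfrak s_a$ and $\mathfrak s_b$ are. Hence its restrictions to $N$, $N_1$ and $N_2$ are torsion, and all the summands involved are relatively $\mathbb Z$-graded.

*Each factor preserves relative gradings.* The maps $\Phi$, $F_{1,\mathfrak t}$ and $F_{3,\mathfrak t}$ add or delete fixed intersection points. A domain joining two generators of the smaller diagram also joins the corresponding generators of the larger one. It has multiplicity zero at the extra points, so its index is unchanged.

For $F_{2,\mathfrak t}$, let $\tau\in\pi_2(\mathbf x,\Theta,\mathbf y)$ and $\tau'\in\pi_2(\mathbf x',\Theta,\mathbf y')$ be contributing triangles. Then $\tau'$ is obtained from $\tau$ by attaching discs in $\pi_2(\mathbf x',\mathbf x)$, $\pi_2(\Theta,\Theta)$ and $\pi_2(\mathbf y,\mathbf y')$. Additivity of the index gives
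$$0=\mu(\tau')-\mu(\tau)=\mathrm{gr}(\mathbf x',\mathbf x)+0+\mathrm{gr}(\mathbf y,\mathbf y').$$
Thus $\mathrm{gr}(\mathbf x',\mathbf x)=\mathrm{gr}(\mathbf y',\mathbf y)$. ∎

## 5. Proof of Theorem 1

By functoriality it suffices to treat the generating cobordisms. Lemma 3 handles births and deaths, and we now write $\eta_j$ and $\varepsilon_j$ for their maps.

The remaining maps are homogeneous by Lemma 4, and their degrees are forced:

- $F(m_i)$ has degree $0$, since $F(m_i)\,\eta_{i+1}=\mathrm{id}$.
- $F(\Delta_i)$ has degree $1$, since $\varepsilon_{i+1}F(\Delta_i)=\mathrm{id}$.
- $F(p)$ has degree $0$, since it is an automorphism of a nonzero finite-dimensional graded space.

These are the degrees of the corresponding Khovanov maps. In each case put $g=F(X)-K(X)$. We prove $g=0$ by induction on $n$, using that both $F$ and $K$ satisfy (1). The initial cases are $n=2$ for merges and splits, and $n=1$ for permutations. In those cases the argument below makes no use of the inductive hypothesis.

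**Merges.** Here $g\colon K_n\to K_{n-1}$ has degree $0$. By (1) and induction, $g\eta_j=0$ for $2\le j\le n$. So $g$ kills every basis vector containing a $T$. The remaining vector $B^{\otimes(n-1)}$ has weight $n-1$, whereas weights in $K_{n-1}$ are at most $n-2$. Hence $g=0$.

**Splits.** Here $g\colon K_{n-1}\to K_n$ has degree $1$. By (1) and induction, $\varepsilon_jg=0$ for $2\le j\le n$. So the image of $g$ lies in the span of $T^{\otimes(n-1)}$, which has weight $0$. Since $g$ raises weight, $g=0$.

**Permutations.** By (1) and induction, $g\eta_j=0$ for $2\le j\le n$, so $g$ kills every basis vector containing a $T$. Both $F(p)$ and $K(p)$ are automorphisms of degree $0$. They therefore fix $B^{\otimes(n-1)}$, the only nonzero vector of weight $n-1$. Hence $g=0$. ∎

## 6. The spectral sequence collapses

Let $C=\bigoplus_{u\in\{0,1\}^k}C_u$ be the reduced or unreduced Khovanov cube of a link diagram, filtered by $u_1+\dots+u_k$. Let $d_i$ be the sum of the edge maps in direction $i$. The $d_i$ commute and square to zero, and Khovanov's differential is $d=\sum_i d_i$.

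Juhász and Marengon [JM, §8], and independently Baldwin, Hedden and Lobb [BHL], studied the differential obtained by summing the cobordism maps over all pairs of resolutions $u<v$:
$$\partial=\sum_{\emptyset\ne J\subseteq\{1,\dots,k\}}\ \prod_{i\in J}d_i .$$
The $E^2$ page of its spectral sequence is Khovanov homology. Both papers prove that the spectral sequence is a link invariant, and Baldwin and Lobb conjectured that $E^\infty=E^2$. An anonymous referee of [JM] proved $E^3=E^2$ using an explicit homotopy. That homotopy is the linear term of the automorphism below.

**Theorem 5.** *There is a filtered automorphism $G$ of $C$, inducing the identity on the associated graded space and preserving the quantum grading, such that $G\partial G^{-1}=d$. Hence the spectral sequence collapses at $E^2$.*

*Proof.* Put
$$\partial_r=\prod_{i\le r}(1+d_i)-1,\qquad \delta_r=\sum_{i\le r}d_i .$$
Let $e_r$ act on $C_u$ as multiplication by $u_1+\dots+u_r$ modulo $2$. Then $e_r\delta_r+\delta_re_r=\delta_r$, and $e_r$ commutes with $d_i$ for $i>r$.

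Define $g_r=1+d_re_{r-1}$. Since $d_r^2=0$, we have $g_r^2=1$ and
$$g_r\delta_rg_r=\delta_r+d_r(e_{r-1}\delta_{r-1}+\delta_{r-1}e_{r-1})=\delta_r+d_r\delta_{r-1}. \tag{4}$$

Let $G_r=g_r\cdots g_1$, with $G_0=1$. We claim that $G_r\partial_rG_r^{-1}=\delta_r$. This is trivial for $r=0$. For $r\ge1$, the map $G_{r-1}$ commutes with $d_r$, and $\partial_r=\partial_{r-1}+d_r+d_r\partial_{r-1}$. So by induction and (4),
$$G_{r-1}\partial_rG_{r-1}^{-1}=\delta_{r-1}+d_r+d_r\delta_{r-1}=g_r\delta_rg_r .$$
Conjugating by $g_r$ proves the claim.

Take $G=G_k$. Each $g_r-1$ raises the cube degree by one and preserves the quantum grading, so $G$ has the stated properties. ∎

Thus every page from $E^2$ onward is (reduced) Khovanov homology with zero differential. The invariance theorem [JM, Theorem 8.9] follows from the invariance of Khovanov homology.

## References

- [BHL] J. Baldwin, M. Hedden, A. Lobb, *On the functoriality of Khovanov–Floer theories*, Adv. Math. 345 (2019). arXiv:1509.04691.
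- [HKM] K. Honda, W. Kazez, G. Matić, *Contact structures, sutured Floer homology and TQFT*. arXiv:0807.2431.
- [J06] A. Juhász, *Holomorphic discs and sutured manifolds*, Algebr. Geom. Topol. 6 (2006).
- [J16] A. Juhász, *Cobordisms of sutured manifolds and the functoriality of link Floer homology*, Adv. Math. 299 (2016). arXiv:0910.4382.
- [JM] A. Juhász, M. Marengon, *Computing cobordism maps in link Floer homology and the reduced Khovanov TQFT*, Selecta Math. 24 (2018). arXiv:1503.00665.
- [JM16] A. Juhász, M. Marengon, *Concordance maps in knot Floer homology*, Geom. Topol. 20 (2016). arXiv:1509.02738.
- [JZ] A. Juhász, I. Zemke, *Contact handles, duality, and sutured Floer homology*, Geom. Topol. 24 (2020). arXiv:1803.04401.
- [K00] M. Khovanov, *A categorification of the Jones polynomial*, Duke Math. J. 101 (2000).
- [K03] M. Khovanov, *Patterns in knot cohomology I*, Experiment. Math. 12 (2003).
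- [KM] P. Kronheimer, T. Mrowka, *Khovanov homology is an unknot-detector*, Publ. Math. IHÉS 113 (2011). arXiv:1005.4346.
- [L] R. Lipshitz, *A cylindrical reformulation of Heegaard Floer homology*, Geom. Topol. 10 (2006).
- [N] G. Nahm, *An unoriented skein exact triangle in unoriented link Floer homology*. arXiv:2501.01047.
- [Z1] I. Zemke, *Link cobordisms and functoriality in link Floer homology*, J. Topol. 12 (2019). arXiv:1610.05207.
- [Z2] I. Zemke, *Link cobordisms and absolute gradings on link Floer homology*, Quantum Topol. 10 (2019). arXiv:1701.03454.
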